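\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=teal,linkcolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}_2}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\bRm}{\overline{\mathrm{Rm}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\VT}{\mathsf{V}T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\demo}{\hfill$\blacktriangle$}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Long time existence for the Ricci-harmonic flow of $\G$-structures\\ by the maximum principle}
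\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dwivedi's theorem that the Ricci-harmonic flow of $\G$-structures on a closed manifold continues past any finite time up to which its velocity is bounded. We prove one lower bound for the time of existence, which holds uniformly on a $C^0$-neighbourhood of any given $\G$-structure. It follows from two applications of the scalar maximum principle in DeTurck gauge. The same estimate yields Dwivedi's two other continuation criteria, including the blow-up rate at a singular time. We use no Shi-type estimates, compactness theorem, injectivity radius bound or blow-up limit.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

One of the first questions about a geometric flow is what must go wrong when it stops in finite time. For the Ricci flow on a closed manifold, Hamilton \cite{Ham82} showed that the Riemann curvature becomes unbounded. \v{S}e\v{s}um \cite{Ses05} showed that the Ricci curvature, which is the velocity of the flow up to a constant, does so as well.

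\medskip

The same question arises for flows of $\G$-structures, whose general theory was developed in \cite{Kar09, DGK23}. Lotay--Wei \cite{LW17} proved the analogues of both results for Bryant's Laplacian flow \cite{Bry06}. Yi Li \cite{Li18} later reached the second by local curvature estimates and Moser iteration, and Chen \cite{Che18} studied the singularities of a wide class of flows. We are concerned with the following flow, introduced by Dwivedi \cite{Dwi26}. The notation is explained in \S\ref{sec:prelims}.

\begin{definition}
A family $\ph(t)$ of $\G$-structures on a closed manifold $M^7$ is a \emph{Ricci-harmonic flow} if
\begin{equation}\label{RHF}
\frac{\partial\ph}{\partial t}=P(\ph):=\left(-\Ric+3T^tT-|T|^2g\right)\diamond\ph+\Div T\lrcorner\psi. \tag{RHF}
\end{equation}
\end{definition}

The main long time existence theorem of \cite{Dwi26} says that \emph{a solution on $[0,\tau)$, $\tau<\infty$, with bounded velocity extends past $\tau$}. This is Theorem~\ref{thm:velocity} below. It is accompanied there by a criterion for uniformly continuous metrics (Theorem~\ref{thm:unif}) and by a blow-up rate (Theorem~\ref{thm:rate}) for
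\begin{equation}\label{eq:Lambda}
\Lambda(\ph)=\sup_M\left(|\Rm|_g^2+|\nabla T|_g^2+|T|_g^4\right)^{\frac12}.
\end{equation}
The argument in \cite{Dwi26} follows \v{S}e\v{s}um and Lotay--Wei. It passes through the evolution equations of curvature and torsion, Shi-type estimates of all orders, a compactness theorem, the Cheeger--Gromov--Taylor injectivity radius estimate, and Bishop--Gromov rigidity for a blow-up limit. Duthie \cite{Dut26} also argues by blow-up for flows of Spin(7)-structures. Fadel--Fowdar--Loubeau--Moreno--S\'a Earp \cite{FFLMS26} obtain the blow-up rate for general $H$-structures, again from Shi-type estimates.

\medskip

We replace this chain by one estimate, Theorem~\ref{thm:life}. For a universal $\eps>0$, the flow starting within $C^0$-distance $\eps$ of a $\G$-structure $\bar\ph$ exists for time at least $\eps^2/\Lambda(\bar\ph)$, whatever the curvature and torsion of the initial data. If the velocity is bounded, then all time slices close to $\tau$ lie within $\eps$ of a single one of them. Restarting from a late enough slice therefore carries the flow past $\tau$. We put the flow in DeTurck gauge in \S\ref{sec:gauge}, prove the estimate in \S\ref{sec:estimates}, and deduce the three criteria in \S\ref{sec:lte}. Apart from standard formulas of $\G$-geometry, we quote only classical parabolic theory. The Shi-type estimates and compactness theorems of \cite{Dwi26} are neither used nor reproved.

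\medskip

The strategy comes from the Ricci flow. Theorem~\ref{thm:life} is modelled on Simon's existence theorem for $C^0$ metrics \cite{Sim02}, whose method he also used in \cite{Sim15} to continue a flow past a singular time. The auxiliary function in our gradient estimate is of the Bernstein type used by Shi \cite{Shi89} and Simon for the Ricci--DeTurck flow; compare \cite[Ch.~VII]{LSU68}. The gauge is that of DeTurck \cite{DeT83}, and the uniqueness argument is Hamilton's \cite[\S6]{Ham95}. That the gauged flow has scalar principal symbol is known \cite{DGK23, Dwi26, FFLMS26}. The closest $C^0$ result we know in $\G$-geometry is due to Li--Li \cite{LL26}, who treat the Laplacian flow near a torsion-free structure with heat semigroup estimates. Our contribution is to carry out Simon's approach for \eqref{RHF} with an arbitrary background, and to observe that it gives all three criteria at once.

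\section{Preliminaries on $\G$-structures}\label{sec:prelims}

Throughout, $M^7$ is closed and all tensors and solutions are smooth. We use the conventions of \cite{Kar09, DGK23}. A $\G$-structure is a $3$-form $\ph$ which at each point lies in the open $\mathrm{GL}(7,\mathbb R)$-orbit of the standard form on $\mathbb R^7$; such forms are called positive. It determines a metric $g$, with Levi-Civita connection $\nabla$, and the $4$-form $\psi=*_\ph\ph$. The torsion $T$ depends linearly on $\nabla\ph$, and is defined, along with its divergence, by
\begin{equation}\label{eq:torsion}
\nabla_m\ph_{ijk}=T_m{}^p\psi_{pijk},\qquad (\Div T)^p=g^{lm}\nabla_lT_m{}^p.
\end{equation}
An endomorphism $h$, or a $2$-tensor with an index raised by $g$, acts by
\[
(h\diamond\ph)_{ijk}=h_i{}^l\ph_{ljk}+h_j{}^l\ph_{ilk}+h_k{}^l\ph_{ijl}.
\]
Write $T=T_1+T_7+T_{14}+T_{27}$ for the orthogonal decomposition into $\G$-types, and put $(\VT)_k=T^{ij}\ph_{ijk}$. In this notation Bryant's formula \cite{Bry06} for the scalar curvature reads
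\begin{equation}\label{eq:scalar}
R=6|T_1|^2+5|T_7|^2-|T_{14}|^2-|T_{27}|^2-2\Div(\VT).
\end{equation}
It is needed only for Theorem~\ref{thm:unif}.

\medskip
\noindent\textbf{Background notation.} Fix a $\G$-structure $\bar\ph$, with metric $\bar g$, Levi-Civita connection $D$, curvature $\bRm$ and torsion $\bar T$. \emph{From now on, norms without a subscript are taken with respect to $\bar g$.} We write $\ph*S$ for a tensor linear in $S$, and $S_1*\cdots*S_k$ for a tensor multilinear in $S_1,\dots,S_k$, whose coefficients in any $\bar g$-orthonormal frame are fixed smooth functions of the components of $\ph$. Differentiating in a frame which is parallel along a curve gives the chain rule $D(\ph*S)=\ph*DS+D\ph*S$, and similarly for several factors. The positive forms satisfying
\begin{equation}\label{eq:equiv}
\tfrac12\bar g\le g\le 2\bar g
\end{equation}
make up a compact set, since in each fibre they are the image of a compact subset of $\mathrm{GL}(7,\mathbb R)$. Under \eqref{eq:equiv}, the coefficients in a $*$-expression are therefore bounded by universal constants.

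The components of $g$ and $\psi$ are fixed smooth functions of those of $\ph$, the same in every frame. Hence $Dg=\ph*D\ph$ and $\nabla\psi=\ph*\nabla\ph$. Let $A^l_{pi}=\Gamma^l_{pi}-\bar\Gamma^l_{pi}$ and $(A_p)_i{}^l=A^l_{pi}$. Then
\begin{equation}\label{eq:first}
A=\ph*Dg=\ph*D\ph,\qquad \nabla_p\ph=D_p\ph-A_p\diamond\ph,\qquad T=\ph*D\ph.
\end{equation}

We also recall the classical existence and continuation result for parabolic systems with scalar principal part.

\begin{lemma}\label{lem:pde}
Let $\mathcal U$ be an open subset of a tensor bundle over $M$, and consider
\[
\partial_tu=a^{pq}(x,u)D_pD_qu+N(x,u,Du),
\]
where $a$ and $N$ are smooth for $u\in\mathcal U$, and $(a^{pq})$ is a positive definite matrix of scalars. Each initial section with values in $\mathcal U$ gives a unique solution on a maximal interval $[0,\sigma)$, $\sigma>0$. If $u$ stays in a compact subset of $\mathcal U$ and $|Du|$ is bounded on $M\times[0,\sigma)$, then $\sigma=\infty$.
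\end{lemma}

\begin{proof}
For short-time existence and uniqueness see \cite[Ch.~15]{Tay11}. Suppose that the bounds hold and $\sigma<\infty$. In a local trivialization each component of $u$ solves a \emph{scalar} equation $\partial_tu^\alpha-a^{pq}\partial_p\partial_qu^\alpha=b^\alpha$, with $a$ and $b^\alpha$ bounded and $a$ uniformly positive. We apply the interior estimates for linear scalar equations \cite[Chs.~IV, VII]{Lie96}, which are uniform as $t\nearrow\sigma$. The Krylov--Safonov estimate bounds $u$, and hence $a$, in a parabolic H\"older norm. The $W^{2,1}_p$ estimate with $p>9$ then does the same for $Du$, and hence for $b^\alpha$. The Schauder estimates now bound all derivatives. So $u(t)$ converges smoothly as $t\nearrow\sigma$ and can be continued, a contradiction.
\end{proof}

\section{Ricci-harmonic flow in DeTurck gauge}\label{sec:gauge}

Let $W^l=g^{pq}A^l_{pq}$ be DeTurck's vector field. The gauged flow is
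\begin{equation}\label{eq:DT}
\partial_t\ph=P(\ph)+\cL_W\ph.
\end{equation}
We put $\Box=\partial_t-g^{pq}D_pD_q$.

\begin{lemma}\label{lem:DT}
Equation \eqref{eq:DT} has the form
\begin{equation}\label{eq:box}
\Box\ph=D\ph*D\ph+\ph*\bRm.
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms of the two kinds on the right of \eqref{eq:box}. By \eqref{eq:first}, these include everything bilinear in $A$, $T$, $Dg$, $D\ph$ and $\nabla\ph$. Taking the divergence in \eqref{eq:torsion} gives $g^{pq}\nabla_p\nabla_q\ph\equiv\Div T\lrcorner\psi$, and so
\[
P(\ph)\equiv g^{pq}\nabla_p\nabla_q\ph-\Ric\diamond\ph.
\]
Define $Y_i{}^l=g^{pq}D_pA^l_{qi}$ and $Z_i{}^l=g^{pq}D_iA^l_{pq}$. We use \eqref{eq:first}, the identity
\[
R_{ipq}{}^l=\bar R_{ipq}{}^l+D_iA^l_{pq}-D_pA^l_{iq}+A*A
\]
contracted with $g^{pq}$, and $\cL_W\ph=D_W\ph+DW\diamond\ph$. They give, respectively,
\[
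g^{pq}\nabla_p\nabla_q\ph\equiv g^{pq}D_pD_q\ph-Y\diamond\ph,\qquad
-\Ric\diamond\ph\equiv (Y-Z)\diamond\ph,\qquad
\cL_W\ph\equiv Z\diamond\ph.
\]
On adding these, $Y$ and $Z$ cancel.
\end{proof}

Thus Lemma~\ref{lem:pde} applies to \eqref{eq:DT}, with $\mathcal U$ the bundle of positive forms. We return to \eqref{RHF} in the usual way, which also recovers \cite[Thm.~3.7]{Dwi26}.

\begin{theorem}\label{thm:ste}
Each $\G$-structure $\ph_0$ on $M$ is the initial value of a unique maximal solution $\ph(t)$, $t\in[0,\tau)$, of \eqref{RHF}. If $\hat\ph(t)$, $t\in[0,\sigma)$, is the maximal solution of \eqref{eq:DT} with the same initial value, then $\sigma\le\tau$, and $\ph(t)=F_t^*\hat\ph(t)$ on $[0,\sigma)$ for some diffeomorphisms $F_t$.
\end{theorem}

\begin{proof}
Solve the ordinary differential equation
\begin{equation}\label{eq:ode}
\partial_tF_t=-W(\hat\ph(t))\circ F_t,\qquad F_0=\id.
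\end{equation}
Since $P$ commutes with pullback, $F_t^*\hat\ph(t)$ solves \eqref{RHF} on $[0,\sigma)$. It remains to prove uniqueness.

Let $\ph(t)$ be any solution from $\ph_0$. The harmonic map heat flow $\partial_tF=\Delta_{g(t),\bar g}F$, $F_0=\id$, is strictly parabolic, so for a short time it has a solution consisting of diffeomorphisms. Put $\tilde\ph=(F_t^{-1})^*\ph$, with metric $\tilde g$. Then
\[
\partial_tF_t=(\Delta_{\tilde g,\bar g}\,\id)\circ F_t=-W(\tilde\ph)\circ F_t,
\]
so $\tilde\ph$ solves \eqref{eq:DT}. Hence $\tilde\ph=\hat\ph$, and $F_t$ is the solution of \eqref{eq:ode}. Any two solutions from $\ph_0$ therefore agree for a short time. Applying this at the last time up to which they agree shows that they agree wherever both are defined.
\end{proof}

\section{An estimate for the time of existence}\label{sec:estimates}

\begin{theorem}\label{thm:life}
There is a universal constant $\eps>0$ with the following property. Let $K>0$, let $\bar\ph$ be a $\G$-structure on $M$ with $\Lambda(\bar\ph)\le K$, and let $\ph(t)$, $t\in[0,\tau)$, be a maximal solution of \eqref{RHF}. Suppose that either
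\begin{enumerate}
\item[\textup{(a)}] $|\ph(0)-\bar\ph|\le\eps$ on $M$, or
\item[\textup{(b)}] $|g(0)-\bar g|\le\eps$ on $M$, and $|T|_g^2\le K$ on $M\times[0,\tau)$.
\end{enumerate}
Then $\tau>\eps^2/K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ste} it suffices to show that $\sigma>\eps^2/K$. Hypotheses (a) and (b) pass to $\hat\ph$, because it has the same initial value and $\sup_M|T|_g$ is diffeomorphism invariant. So we drop the hat, let $\ph(t)$, $t\in[0,\sigma)$, denote the maximal solution of \eqref{eq:DT}, and suppose that $\sigma\le\eps^2/K$. Put
\[
v=\ph-\bar\ph\ \text{ in case (a)},\qquad v=g-\bar g\ \text{ in case (b)}.
\]
Take $\eps\le\frac14$ so small that $|v|\le2\eps$ implies \eqref{eq:equiv}. We will decrease $\eps$ twice more. The letter $C$ denotes universal constants independent of $\eps$, and $B$ denotes constants which may also depend on $\bar\ph$, $K$ and $\eps$.

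Wherever $|v|\le2\eps$, we have
\begin{equation}\label{eq:two}
|D\ph|^2\le C(|Dv|^2+K),\qquad |\Box v|\le C(|Dv|^2+K).
\end{equation}
To see this, note that $|\Box\ph|\le C(|D\ph|^2+K)$ by \eqref{eq:box}. In case (a), \eqref{eq:torsion} and its derivative give $|D\bar\ph|^2+|D^2\bar\ph|\le C(|\bar T|^2+|D\bar T|)\le CK$, and both inequalities follow. In case (b), \eqref{eq:torsion} and \eqref{eq:first} give $|D\ph|\le C(|T|_g+|Dg|)$, which is the first inequality since $Dg=Dv$. The second then follows from the chain rule, $\Box v=\Box g=\ph*\Box\ph+D\ph*D\ph$. From here on the two cases are treated together.

\medskip
\noindent\textbf{Step 1: $v$ stays small.} As long as $|v|\le2\eps$, \eqref{eq:equiv} and \eqref{eq:two} give
\begin{equation}\label{eq:C0}
\Box|v|^2=2\langle v,\Box v\rangle-2g^{pq}\langle D_pv,D_qv\rangle
\le C\eps(|Dv|^2+K)-|Dv|^2\le-\tfrac12|Dv|^2+K,
\end{equation}
provided $C\eps\le\frac12$. The maximum principle then gives $|v|^2\le\eps^2+Kt\le2\eps^2$. So $|v|$ never reaches $2\eps$, and \eqref{eq:equiv}, \eqref{eq:two} and \eqref{eq:C0} hold on all of $M\times[0,\sigma)$.

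\medskip
\noindent\textbf{Step 2: $D\ph$ stays bounded.} Differentiating \eqref{eq:box} and commuting derivatives, we get
\[
\Box D\ph=D\ph*D^2\ph+D\ph*D\ph*D\ph+\bRm*D\ph+\ph*D\bRm.
\]
By \eqref{eq:equiv} and Young's inequality, $z=|D\ph|^2$ therefore satisfies
\begin{equation}\label{eq:C1}
\Box z\le-|D^2\ph|^2+Cz|D^2\ph|+Cz^2+B(z+1)\le-\tfrac12|D^2\ph|^2+Cz^2+B(z+1).
\end{equation}
We absorb the term $Cz^2$ using the negative term in \eqref{eq:C0}. Let
\[
f=(\eps+|v|^2)\,z,
\]
and note that $\eps\le\eps+|v|^2\le2\eps$. The cross term in $\Box f$ is bounded by
\[
\left|2g^{pq}D_p|v|^2\,D_qz\right|\le32\eps\,|Dv|\,|D\ph|\,|D^2\ph|\le\tfrac\eps2|D^2\ph|^2+C\eps z|Dv|^2.
\]
Combining this with \eqref{eq:C0} and \eqref{eq:C1}, the terms in $|D^2\ph|^2$ cancel and we obtain
\[
\Box f=z\,\Box|v|^2+(\eps+|v|^2)\,\Box z-2g^{pq}D_p|v|^2\,D_qz
\le\left(C\eps-\tfrac12\right)z|Dv|^2+C\eps z^2+B(z+1).
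\]
By \eqref{eq:two}, $z^2\le Cz|Dv|^2+CKz$. After a last decrease of the universal constant $\eps$,
\[
\Box f\le\left(C\eps-\tfrac12\right)z|Dv|^2+B(z+1)\le B(f+1).
\]
The maximum principle gives $f+1\le e^{Bt}\left(1+\max_Mf(\cdot,0)\right)$. Since $\sigma<\infty$, $|D\ph|$ is bounded on $M\times[0,\sigma)$.

\medskip
By \eqref{eq:equiv}, $\ph$ also stays in a compact set of positive forms. Lemma~\ref{lem:pde} now gives $\sigma=\infty$, a contradiction.
\end{proof}

\begin{remark}
The bound on $D\ph$ depends on the first derivatives of $\ph(0)$. This does no harm, since the length of the interval on which it holds is fixed in Step 1, where they play no role. \demo
\end{remark}

\section{Long time existence}\label{sec:lte}

By Theorem~\ref{thm:ste}, a maximal solution on $[0,\tau)$ restarted at time $t$ is the maximal solution from $\ph(t)$, and its time of existence is $\tau-t$. Each of the three criteria follows by applying Theorem~\ref{thm:life} to these restarted flows. We write $\Lambda(t)=\Lambda(\ph(t))$.

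\subsection{The blow-up rate}

\begin{theorem}[{\cite[Thm.~5.1]{Dwi26}}]\label{thm:rate}
Let $\ph(t)$ be a maximal solution of \eqref{RHF} on $[0,\tau)$, with $\tau<\infty$. Then $\Lambda(t)\ge\eps^2/(\tau-t)$ for all $t\in[0,\tau)$. In particular, $\Lambda(t)\to\infty$ as $t\nearrow\tau$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:life}(a) with $\bar\ph=\ph(t)$ gives $\tau-t>\eps^2/K$ for every $K>\Lambda(t)$.
\end{proof}

\subsection{Uniformly continuous metrics and bounded velocity}

The family $g(t)$, $t\in[0,\tau)$, is \emph{uniformly continuous} if for each $\eta>0$ there is $\delta>0$ such that $|g(t)-g(s)|_{g(s)}\le\eta$ on $M$ whenever $0\le t-s\le\delta$.

\begin{theorem}[{\cite[Thm.~5.7]{Dwi26}}]\label{thm:unif}
Let $\ph(t)$ solve \eqref{RHF} on $[0,\tau)$, with $\tau<\infty$. If $g(t)$ is uniformly continuous and
\begin{equation}\label{eq:hyp}
\sup_{M\times[0,\tau)}\left(R+4|T|_g^2+2\Div(\VT)\right)<\infty,
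\end{equation}
then the solution extends past $\tau$.
\end{theorem}

\begin{proof}
Suppose that $\tau$ is maximal. By \eqref{eq:scalar}, the quantity in \eqref{eq:hyp} is at least $3|T|_g^2$, so the torsion is bounded. Choose $s<\tau$ such that $|g(t)-g(s)|_{g(s)}\le\eps$ for all $t\in[s,\tau)$. Take $\bar\ph=\ph(s)$, and take $K$ larger than $\Lambda(s)$ and $\sup|T|_g^2$. Theorem~\ref{thm:life}(b) gives $\tau-t>\eps^2/K$ for all $t\in[s,\tau)$, which fails as $t\nearrow\tau$.
\end{proof}

We now prove the main theorem.

\begin{theorem}[{\cite[Thm.~5.9]{Dwi26}}]\label{thm:velocity}
Let $\ph(t)$ solve \eqref{RHF} on $[0,\tau)$, with $\tau<\infty$. If the velocity is bounded, that is,
\[
\sup_{M\times[0,\tau)}\left(\left|\Ric-3T^tT+|T|_g^2\,g\right|_g+|\Div T|_g\right)<\infty,
\]
then the solution extends past $\tau$.
\end{theorem}

\begin{proof}
Suppose that $\tau$ is maximal. The hypothesis bounds $|\partial_t\ph|_g$. It also bounds $|\partial_tg|_g$, since $\partial_tg=-2(\Ric-3T^tT+|T|_g^2\,g)$ by \cite[\S3]{Kar09}. Hence the metrics $g(t)$ are uniformly equivalent, and there is a constant $L$ with
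\[
|\ph(t)-\ph(s)|_{g(s)}\le L(t-s)\qquad\text{for }0\le s\le t<\tau.
\]
Fix $s<\tau$ with $L(\tau-s)\le\eps$, and take $\bar\ph=\ph(s)$ and $K>\Lambda(s)$. Theorem~\ref{thm:life}(a) gives $\tau-t>\eps^2/K$ for all $t\in[s,\tau)$, which fails as $t\nearrow\tau$.
\end{proof}

\begin{remark}
In \cite{Dwi26}, Theorem~\ref{thm:velocity} is deduced from Theorem~\ref{thm:unif}. That deduction needs \eqref{eq:hyp}. The trace of the velocity bounds $R+4|T|_g^2$, but we do not see a direct way to bound the remaining term $\Div(\VT)$. The proof above requires no bound on this term or on the torsion. \demo
\end{remark}

\begin{remark}
The particular terms $3T^tT-|T|_g^2\,g$ play no role. All the results above hold, with the same proofs, if they are replaced in the flow and its velocity by any natural symmetric $2$-tensor quadratic in $T$. The constant $\eps$ then depends on that choice. \demo
\end{remark}

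\section{Questions for future}

\begin{question}
Can the proof of Theorem~\ref{thm:life} be localized, so that it also gives a short route to the local derivative estimates of \cite{Che18, Dwi26}?
\end{question}

\begin{question}
In Theorem~\ref{thm:unif}, is the bound on the torsion enough by itself, with no continuity assumption on the metrics?
\end{question}

\end{document}
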